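\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BI}{\mathfrak{B}}
\newcommand{\Ra}{\mathfrak{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}

\title{The Hecke algebra of the multivariate Bannai-Ito polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

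\begin{abstract}
\noindent The Bannai-Ito algebra of arbitrary rank is shown to be an algebra of Hecke type, generated by multiples of idempotents attached to the vertices of a demicube. A faithful representation of these generators by divided difference operators is given. The higher rank Racah algebra is identified as the spherical subalgebra, and the parameters for which this yields a Morita equivalence are determined exactly. In rank two, the algebra generated by the multispectral operators of the bivariate Bannai-Ito polynomials is found to be, outside two hyperplanes of parameters, a corner of the symplectic reflection algebra of a group of order $32$ in $Sp_4(\C)$.
\end{abstract}

\section*{Introduction}

The Bannai-Ito polynomials \cite{BI} are eigenfunctions of a Dunkl shift operator, which generates together with the variable the Bannai-Ito algebra \cite{TVZ}. Genest, Vinet and Zhedanov \cite{GVZ} recognized this algebra as the degenerate double affine Hecke algebra of type $(C_1^\vee,C_1)$ studied in \cite{Gro}. It therefore has four generators with scalar squares and a scalar sum. These act on polynomials by divided differences, and symmetrization leads to the Wilson polynomials and to the Racah algebra (see also \cite{GVZ2}).

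In several variables, such a Hecke algebra is available for the Koornwinder polynomials \cite{Sahi}. The situation is different for the coupled products of Tratnik and of Gasper and Rahman \cite{Tra,GR}. Their Bannai-Ito version was defined by Lemay and Vinet in two variables \cite{LV} and by De Bie and De Clercq in general \cite{DD}. The latter authors proved that these polynomials are connection coefficients for the higher rank Bannai-Ito algebra $\BI(n)$ of \cite{DGV,DGVV}. It was remarked in \cite{DGV} that the higher rank algebra does not appear to be a degenerate Hecke algebra of type $(C^\vee,C)$. Lemay and Vinet asked which algebra is generated by their two difference operators and the two variables, and how it compares with $\BI(4)$.

The purpose of this paper is to provide the missing Hecke structure in every rank, and to answer that question. We show that the Fourier transform of the function $A\mapsto\Gamma_A$, which lists the usual generators of $\BI(n)$, consists of multiples of idempotents with the defining relations \eqref{hecke}. They are realized by the explicit operators \eqref{basic}. Each idempotent cuts out the higher rank Racah algebra, and the two algebras have equivalent module categories outside an explicit finite set of hyperplanes. In rank two, $\BI(4)$ is a corner of the symplectic reflection algebra \cite{EG} of the group $Q_8\times_{\Z_2}D_8$. Bellamy and Schedler \cite{BS} singled out this group, which is neither a wreath product nor a complex reflection group, because its quotient singularity has a symplectic resolution. As a by-product we obtain a polynomial representation of its symplectic reflection algebra and the complete list of its aspherical parameters.

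Several ingredients have precedents. The invariants used in section 2 form the Dunkl angular momentum algebra of Feigin and Hakobyan \cite{FH}, and a projector of the same kind as our $\Pi$ was used by Oste \cite{Oste}. Relations of the shape \eqref{hecke} occur in the noncommutative simplicial complexes of Cuntz \cite{Cuntz}. A link between the Bannai-Ito and Racah algebras through spinors appears in \cite{GVVZ}. The passage from a group to a quiver in section 5 follows Crawley-Boevey and Holland \cite{CBH}. Finally, the quotient of $\C^4$ by $Q_8\times_{\Z_2}D_8$ is known to be a hyperpolygon space \cite{BCRSW}. In view of \cite{Losev}, this already suggests that its spherical algebra is a Racah algebra for some matching of the parameters.

The paper has five main sections. Section 1 recalls the Bannai-Ito and Racah algebras. The idempotent generators are introduced in section 2. Section 3 constructs the polynomial representation and identifies the operators of \cite{LV}. The spherical subalgebra is studied in section 4 and the symplectic reflection algebra in section 5. Some open questions are listed in the conclusion, and one computation is placed in an appendix.

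%----------------------------------------------------------------------------------------
\section{The Bannai-Ito and Racah algebras}

Let $U$ be the enveloping algebra of $\mathfrak{osp}(1|2)$ extended by its grade involution $P$. It is generated by $J^\pm$ and $P$, with
\begin{align}
 J^0=\tfrac12\{J^+,J^-\},\qquad [J^0,J^\pm]=\pm J^\pm,\qquad \{P,J^\pm\}=0,\qquad P^2=1 .
\end{align}
It is a Hopf algebra with $\Delta(J^\pm)=J^\pm\otimes1+P\otimes J^\pm$ and $\Delta(P)=P\otimes P$. We put
\begin{align}
 \nu=\tfrac12[J^-,J^+]=J^0-J^+J^-,\qquad \Gamma=(\nu-\tfrac12)P .
\end{align}
The Casimir element $\Gamma$ is central, and $U$ is free over $\C[\Gamma]$ with basis $(J^+)^a(J^-)^bP^c$, where $a,b\ge0$ and $c\in\{0,1\}$. The elements $K^\pm=(J^\pm)^2$ and $J^0$ span a copy of $\mathfrak{sl}_2$ that commutes with $P$. One has $[K^\mp,J^\pm]=\pm2J^\mp$, and the Casimir element of $\mathfrak{sl}_2$ is
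\begin{align}\label{cas}
 C=(J^0-1)^2-K^+K^-=(\Gamma P-\tfrac12)^2 .
\end{align}

In a tensor power of $U$, let $P_i$ be the involution of the $i$-th factor and let $J_i^\pm=P^{\otimes(i-1)}\otimes J^\pm\otimes1\otimes\cdots\otimes1$. Operators $J_i^\pm$ with different indices anticommute. For a set $A$ of indices, $J_A^\pm=\sum_{i\in A}J_i^\pm$ and $P_A=\prod_{i\in A}P_i$ satisfy the relations of $U$. They define elements $\nu_A$, $\Gamma_A$ and $C_A$, with $\Gamma_\emptyset=-\frac12$. Setting $\Lambda_{ij}=J_i^+J_j^-+J_j^+J_i^-$, one finds, for distinct $i,j,k,l$,
\begin{align}\label{lam}
 \nu_A=\sum_{i\in A}\nu_i-\sum_{\{i,j\}\subset A}\Lambda_{ij},\qquad
 [\Lambda_{ij},\Lambda_{kl}]=0,\qquad \{\Lambda_{ik},\Lambda_{kj}\}=2\nu_k\Lambda_{ij}.
\end{align}

Write $[n]=\{1,\dots,n\}$. Following \cite{DGVV}, the Bannai-Ito algebra $\BI(n)$ of rank $n-2$ is the subalgebra of $U^{\otimes n}$ generated by the $\Gamma_A$ with $A\subset[n]$. These elements commute with the diagonal copy of $U$ and satisfy \cite{DGV,DGVV}
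\begin{align}\label{std}
 \{\Gamma_A,\Gamma_B\}=\Gamma_{(A\cup B)\setminus(A\cap B)}+2\Gamma_{A\cap B}\Gamma_{A\cup B}+2\Gamma_{A\setminus B}\Gamma_{B\setminus A}.
\end{align}
We always work with this subalgebra, and not with the abstract algebra defined by \eqref{std} alone. Throughout, $m=n+1$, and in $\BI(n)$ we extend the notation by $\Gamma_{[m]\setminus A}=\Gamma_A$. The elements $\Gamma_1,\dots,\Gamma_m$ are central. For $\mu\in\C^m$, the quotient in which $\Gamma_i=\mu_i$ is denoted by $\BI_\mu$.

The Racah algebra $\Ra(n)$ is the centralizer of the diagonal $\mathfrak{sl}_2$ in $U(\mathfrak{sl}_2)^{\otimes n}$. It is generated by the $C_A$, and is called the special Racah algebra in \cite{CGPV}. For $u\in\C^m$, its quotient by $C_i=u_i^2$ ($i\le n$) and $C_{[n]}=u_m^2$ is denoted by $\Ra_u$.

We shall use one general fact. Let $H$ be a Hopf algebra with augmentation ideal $H^+$ and iterated coproduct $\Delta^{(m)}:H\to H^{\otimes m}$. The map $b\otimes h\mapsto(b\otimes1)\Delta^{(m)}(h)$ is a bijection of $H^{\otimes n}\otimes H$, whose inverse is given by the antipode. Hence
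\begin{align}\label{hopf}
 H^{\otimes m}=(H^{\otimes n}\otimes1)\ \oplus\ H^{\otimes m}\,\Delta^{(m)}(H^+).
\end{align}

%----------------------------------------------------------------------------------------
\section{Idempotent generators}

\subsection{The demicube presentation}

The vertices of the demicube form the set
\begin{align}
 \cD=\{\ve\in\{\pm1\}^m:\ \ve_1\cdots\ve_m=1\}.
\end{align}
Let $d(\ve,\eta)$ be the number of positions at which two sign vectors differ. Two vertices are adjacent if $d(\ve,\eta)=2$. We write $\ve_A=\prod_{i\in A}\ve_i$, and $\ve^F$ for the vector obtained from $\ve$ by changing the signs in the positions $F$.

\begin{definition}
For $\ve\in\cD$, the element $t_\ve\in\BI(n)$ is defined by
\begin{align}\label{fourier}
 t_\ve=-2^{1-n}\sum_{A\subset[n]}\ve_A\Gamma_A,\qquad\text{so that}\qquad
 \Gamma_A=-\tfrac12\sum_{\ve\in\cD}\ve_A\,t_\ve\quad(A\subset[m]).
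\end{align}
\end{definition}

\begin{theorem}\label{T1}
For $n\ge2$, the algebra $\BI(n)$ is generated by the $t_\ve$ with the defining relations
\begin{align}\label{hecke}
 \sum_{\ve\in\cD}t_\ve=1,\qquad
 \mu_i:=-\tfrac12\sum_{\ve\in\cD}\ve_i\,t_\ve\ \text{ is central}\ \ (1\le i\le m),\qquad
 t_\ve t_\eta=0\ \text{ if }\ d(\ve,\eta)\ge4 .
\end{align}
\end{theorem}

The first two relations give
\begin{align}\label{lambda}
 \sum_{\eta\in\cD}\big(1-\tfrac12d(\ve,\eta)\big)t_\eta=\lambda_\ve,\qquad\text{where}\quad
 \lambda_\ve=1-\tfrac m4-\tfrac12\sum_{i=1}^m\ve_i\mu_i .
\end{align}
Multiplying by $t_\ve$ and using the third, we obtain the Hecke relation
\begin{align}
 t_\ve^2=\lambda_\ve t_\ve .
\end{align}
For $n=3$, the four elements $t_\ve+t_{-\ve}$ have central squares and sum to $1$, which is the presentation of \cite{GVZ}. In general, Theorem \ref{T1} shows that the Weyl group of type $D_m$ acts on $\BI(n)$ through its action on $\cD$. The proof occupies the rest of this section.

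\subsection{Reduction by $\mathfrak{sl}_2$}

Let $\cU=U^{\otimes m}$. It is an algebra over $\cZ=\C[\mu_1,\dots,\mu_m]$, where $\mu_i$ now denotes the Casimir element of the $i$-th factor. The symbols $J^\pm,J^0,K^\pm,P$ without subscript will refer to the set $[m]$, and $\fs$ is the span of $K^\pm$ and $J^0$. The adjoint action of $\fs$ on $\cU$ is locally finite, hence completely reducible. Its invariants have even degree in the $J_i^\pm$ and so commute with $P$. We define the algebra
\begin{align}
 \cC=\cU^\fs/(\cU^\fs\cap\cI)=(\cU/\cI)^\fs,\qquad \cI=\cU\fs+\cU(P-1).
\end{align}
It contains the $P_i$, the $\Lambda_{ij}$, and the orthogonal idempotents $E_\ve=\prod_i\frac12(1+\ve_iP_i)$, $\ve\in\cD$, whose sum is $1$. Note that $\nu_iE_\ve=(\ve_i\mu_i+\frac12)E_\ve$ and $\Lambda_{ij}E_\ve=E_{\ve^{ij}}\Lambda_{ij}$. Put
\begin{align}\label{Pi}
 \Pi=1+\tfrac12(J^+J^--J^0)=1-\tfrac12\sum_i\nu_i+\tfrac12\sum_{i<j}\Lambda_{ij}.
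\end{align}

\begin{lemma}\label{L1}
In $\cC$, one has $\Pi P_A\Pi=-2\Gamma_A\Pi$ for all $A\subset[m]$, where $\Gamma_A$ is formed in $\cU$. In particular $\Pi^2=\Pi$.
\end{lemma}

\begin{proof}
Let $v$ be the class of $\Pi$ in the left module $\cU/\cI$. It is annihilated by $\fs$. Modulo $\cI$ we have $J^-J^+J^-=2J^-(J^0-1)-J^+K^-\equiv-2J^-$ and $K^+J^-\equiv-2J^+$, so $J^\pm v=0$. If $A'$ is the complement of $A$, it follows that $J^\pm_{A'}v=-J_A^\pm v$. Therefore
\begin{align*}
 J^-P_Av=-2P_AJ_A^-v,\qquad
 J^+P_AJ_A^-v=P_A(J^+_{A'}-J_A^+)J_A^-v=P_A[J_A^-,J_A^+]v=2P_A\nu_Av .
\end{align*}
Hence $\Pi P_Av=P_A(1-2\nu_A)v=-2\Gamma_Av$.
\end{proof}

\begin{proposition}\label{P1}
The $\cZ$-algebra $\cC$ is generated by the orthogonal idempotents $E_\ve$ of sum $1$ and by the idempotent $\Pi$, with the defining relations
\begin{align}\label{Crel}
 E_\ve\Pi E_\ve=\lambda_\ve E_\ve,\qquad E_\ve\Pi E_\eta=0\ \text{ if }\ d(\ve,\eta)\ge4,\qquad \Pi P_i\Pi=-2\mu_i\Pi,
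\end{align}
where $P_i=\sum_\ve\ve_iE_\ve$.
\end{proposition}

\begin{proof}
The relations hold by \eqref{Pi} and Lemma \ref{L1}. To see that they suffice, we compare associated graded algebras.

Filter $\cU$ by the degree in the $J_i^\pm$. Then $\gr\cU=\cZ[x,y]\rtimes\Z_2^m$, where $x_i,y_i$ are the symbols of $J^+,J^-$ in the $i$-th factor and $P_i$ changes their signs. The symbols of $\fs$ are spanned by
\begin{align}\label{quad}
 \textstyle\sum_ix_i^2,\qquad\sum_ix_iy_i,\qquad\sum_iy_i^2 .
\end{align}
Their zero set consists of the pairs of vectors that span an isotropic subspace of $\C^m$. It has dimension $2m-3$, so \eqref{quad} is a regular sequence. The Chevalley-Eilenberg complex $\cU\otimes\bigwedge\fs$ has the Koszul complex of \eqref{quad} as its associated graded complex. Hence $\gr(\cU\fs)$ is generated by \eqref{quad}, and
\begin{align}\label{grC}
 \gr\cC=(\cZ\otimes S)\rtimes\big(\Z_2^m/\langle P\rangle\big),\qquad
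 S=\Big(\C[x,y]\big/\big(\textstyle\sum x_i^2,\sum x_iy_i,\sum y_i^2\big)\Big)^{SL_2}.
\end{align}

By the fundamental theorems of invariant theory for $SL_2$ \cite{Pro}, the invariants in $\C[x,y]$ are generated by the brackets $[ij]=x_iy_j-x_jy_i$, subject only to the Pl\"ucker relations. Moreover, the covariants with values in $\operatorname{Sym}^2\C^2$ are generated over the invariants by the products of two of the vectors $(x_i,y_i)$. Pairing these with \eqref{quad}, we see that $S$ is generated by the brackets, subject to commutativity, the Pl\"ucker relations and $\sum_k[ik][jk]=0$ for $i\le j$.

For $\eta=\ve^{ij}$, the element $X_{\ve\eta}=E_\ve\Pi E_\eta=\frac12E_\ve\Lambda_{ij}$ has symbol $\pm\frac12E_\ve[ij]$. Thus $\gr\cC$ is the path algebra over $\cZ$ of the graph $\cD$, with arrows $X_{\ve\eta}$, modulo the lifts of the above quadratic relations. These are linear relations among the paths $X_{\ve\eta}X_{\eta\zeta}$ with fixed ends $\ve$ and $\zeta$. Their number is as follows.
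\begin{itemize}
\item If $d(\ve,\zeta)=4$, there are $4$: three commutators and one Pl\"ucker relation.
\item If $\zeta=\ve^{ij}$, there are $m-1$: the $m-2$ commutators of $[ik]$ with $[jk]$, and $\sum_k[ik][jk]$.
\item If $\zeta=\ve$, there are $m$: the sums $\sum_k[ik]^2$.
\end{itemize}

Now let $\cC'$ be the algebra defined by the stated presentation, filtered by the degree in the $X_{\ve\eta}$. For every affine function $f$ on $\C^m$, the element $\Pi\big(\sum_\eta f(\eta)E_\eta\big)\Pi$ lies in $\cZ\Pi$. Therefore, in $\gr\cC'$,
\begin{align}\label{aff}
 \sum_\eta f(\eta)X_{\ve\eta}X_{\eta\zeta}=0,
\end{align}
where $\eta$ runs over the common neighbours of $\ve$ and $\zeta$. In the three cases above, these neighbours are the vertices of an octahedron, of a prism over a simplex of dimension $m-3$, and of a hypersimplex. The affine dimensions are $3$, $m-2$ and $m-1$. So \eqref{aff} contains $4$, $m-1$ and $m$ independent relations respectively. Since they hold in $\gr\cC$, they span all of its defining relations. The map $\gr\cC'\to\gr\cC$ is therefore bijective, and so is $\cC'\to\cC$.
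\end{proof}

Taking invariants is exact, so these constructions commute with the specialization of $\mu$ to a point of $\C^m$. The specialized algebra is denoted by $\cC_\mu$.

\subsection{Proof of Theorem \ref{T1}}

Let $\mathcal H$ be the algebra defined by \eqref{hecke}. By \eqref{Crel}, the rule $t_\ve\mapsto\Pi E_\ve\Pi$ defines a homomorphism $\varphi:\mathcal H\to\Pi\cC\Pi$. It is surjective, because $\cC$ is generated over $\cZ$ by $\Pi$ and the $E_\ve$.

To any $\mathcal H$-module $M$ we attach the space and the maps
\begin{align}\label{VM}
 V(M)=\bigoplus_{\ve\in\cD}t_\ve M,\qquad a:(v_\ve)\mapsto\sum_\ve v_\ve\in M,\qquad b:v\mapsto(t_\ve v)\in V(M).
\end{align}
Let $E_\ve$ act as the projection onto the summand $t_\ve M$, and let $\Pi$ act as $ba$. Then $aE_\ve b=t_\ve$ and $ab=1$. The relations \eqref{Crel} follow from \eqref{hecke} and $t_\ve^2=\lambda_\ve t_\ve$. By Proposition \ref{P1}, $V(M)$ is a $\cC$-module, and $\varphi(h)b=bh$ for all $h\in\mathcal H$. Since $b$ is injective, the choice $M=\mathcal H$ shows that $\varphi$ is injective.

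Next, $\BI(n)\otimes1\subset\cU$ commutes with $J^\pm$ and $P$. Hence $\psi(h)=h\Pi$ is a homomorphism $\BI(n)\to\Pi\cC\Pi$. By Lemma \ref{L1} and \eqref{fourier}, it sends $t_\ve$ to $\Pi E_\ve\Pi$. Suppose that $\psi(h)=0$. Both $\cI$ and $1-\Pi$ lie in the left ideal $\cU\Delta^{(m)}(U^+)$, so $h\otimes1$ lies in it too, and $h=0$ by \eqref{hopf}. Thus
\begin{align}\label{corner}
 \mathcal H\cong\Pi\cC\Pi\cong\BI(n),
\end{align}
and the generators correspond. \qed

\medskip
We record an immediate consequence, to be used twice.

\begin{lemma}\label{L2}
Let $n\ge3$ and suppose that $\ve_i\mu_i=\frac12$. The quotient of $\BI_\mu$ by all the $t_\eta$ with $\eta_i=\ve_i$ is a specialization of $\BI(n-1)$. In it, $\Gamma_{A\cup\{i\}}=-\ve_i\Gamma_A$ whenever $i\notin A$.
\end{lemma}

\begin{proof}
The remaining vertices form a demicube in dimension $m-1$, after a change of sign of one coordinate if $\ve_i=1$. The $i$-th linear relation in \eqref{hecke} becomes a consequence of $\sum t_\eta=1$.
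\end{proof}

%----------------------------------------------------------------------------------------
\section{The polynomial representation}

\subsection{Divided difference operators}

Fix $\mu\in\C^m$. Let $w_2,\dots,w_{n-1}$ be variables, and put $w_1=\mu_1$ and $w_n=\mu_m$. For $\ve\in\cD$, let $\sigma_k=\ve_1\cdots\ve_k$. The signs $\sigma_1,\dots,\sigma_n$ are independent coordinates on $\cD$. The following objects depend on $\ve$:
\begin{align}
\begin{aligned}
 \tau_k&=\sigma_{k-1}w_{k-1}+\ve_k\mu_k+\sigma_kw_k-\tfrac12 &&(2\le k\le n),\\
 x_k&=\sigma_kw_k-\tfrac12,\qquad R_k:w_k\mapsto\sigma_k-w_k,\qquad \partial_k=\frac{1-R_k}{2x_k}\qquad &&(2\le k\le n-1).
\end{aligned}
\end{align}
The reflection $R_k$ changes the sign of $x_k$.

\begin{theorem}\label{T2}
For $n\ge2$ and every $\mu\in\C^m$, the operators
\begin{align}\label{basic}
 t_\ve=-\frac12\Big(\prod_{\substack{2\le k\le n\\ \ve_k=1}}\tau_k\Big)\ \partial_2\partial_3\cdots\partial_{n-1}\ \Big(\prod_{\substack{2\le k\le n\\ \ve_k=-1}}\tau_k\Big)
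\end{align}
define a representation of $\BI_\mu$ on $\C[w_2,\dots,w_{n-1}]$, in which $\Gamma_{[k]}$ is the multiplication by $w_k$. This representation is faithful for $n\ge4$.
\end{theorem}

\begin{proof}
We first check the linear relations. One can write
\begin{align}\label{pq}
 \tau_k=x_k+\ve_kp_k,\qquad \tau_{k+1}=x_k+\ve_{k+1}q_k,\qquad
 p_k=\sigma_kw_{k-1}+\mu_k,\quad q_k=\sigma_kw_{k+1}+\mu_{k+1}.
\end{align}
For any $p$ independent of $w_k$,
\begin{align}\label{tele}
 (x_k+p)\partial_k+\partial_k(x_k-p)=1,\qquad (x_k+p)\partial_k-\partial_k(x_k-p)=2p\,\partial_k-R_k .
\end{align}
By the first identity, summing \eqref{basic} over $\sigma_1$ erases $\tau_2$ and $\partial_2$. Summing next over $\sigma_2$ erases $\tau_3$ and $\partial_3$, and so on. In the same way, summing over $\sigma_n$ erases $\tau_n$ and $\partial_{n-1}$, and one can continue from the right. Hence, for any function $f$ of $\sigma_{k-1}$ and $\sigma_k$,
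\begin{align*}
 \sum_{\ve\in\cD}f\,t_\ve=-\tfrac12\sum_{\sigma_{k-1},\sigma_k=\pm1}f\,\tau_k .
\end{align*}
For $f=1,\ \sigma_{k-1},\ \sigma_k,\ \ve_k$, the right-hand side is $1,\ -2w_{k-1},\ -2w_k,\ -2\mu_k$. This gives the linear relations and $\Gamma_{[k]}=w_k$.

Suppose now that $d(\ve,\eta)\ge4$. Let $k<l$ be the second and third positions at which $\ve$ and $\eta$ differ, so that $2\le k<l\le n$. For $k\le j<l$, the two vertices have the same $\sigma_j$, and hence the same $x_j$ and $\partial_j$. The image of $\partial_2\cdots\partial_{n-1}$ in $t_\eta$ consists of polynomials that are even in each of these $l-k$ variables. Consider the factors $\tau_j$ that stand between the two blocks of divided differences in $t_\ve t_\eta$.
\begin{itemize}
\item Each index $j$ with $k<j<l$ contributes exactly one linear factor.
\item The index $k$ contributes $1$ or $x_k^2-p_k^2$, and the index $l$ contributes $1$ or $x_{l-1}^2-q_{l-1}^2$.
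\item The other indices contribute factors that do not involve $x_k,\dots,x_{l-1}$.
\end{itemize}
A product of $l-k-1$ linear factors has no term that is odd in all of $l-k$ variables. It is thus annihilated by $\partial_k\cdots\partial_{l-1}$, and $t_\ve t_\eta=0$. By Theorem \ref{T1}, we have a representation.

For later use, we apply the same summation to $\ve_k\ve_{k+1}$, with $2\le k\le n-1$. The second identity in \eqref{tele} then gives
\begin{align}\label{Gkk}
 \Gamma_{k,k+1}=\sum_{\sigma_k=\pm1}\frac{(x_k+p_k)(x_k+q_k)}{2x_k}\,(1-R_k)+\tfrac12-\mu_k-\mu_{k+1}.
\end{align}

It remains to prove faithfulness for $m\ge5$. The zero set of \eqref{quad} is then irreducible, because the variety of isotropic planes in $\C^m$ is. The three quadrics have independent differentials wherever $x$ and $y$ are independent. They therefore define a reduced complete intersection, and $S$ is a domain of dimension $2m-6=2n-4$. The group $\Z_2^m/\langle P\rangle$ acts faithfully on $S$, so $\gr\cC_\mu$ is prime and Noetherian by \eqref{grC}. It follows that $\cC_\mu$ and its corner $\BI_\mu$ are prime and Noetherian, of Gelfand-Kirillov dimension at most $2n-4$. A proper quotient of a prime Noetherian algebra has Gelfand-Kirillov dimension smaller by at least one \cite[Chapter 3]{KL}. It is thus enough to show that the image has dimension at least $2n-4$.

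The two reflections $R_k$ generate an infinite dihedral group, and both have nonzero coefficients in \eqref{Gkk}. Hence $\prod_k\Gamma_{k,k+1}^{\,a_k}$ involves only group elements whose $k$-th component has length at most $a_k$ for every $k$. Those for which all the lengths equal $a_k$ occur with nonzero coefficients. The operators $\prod_kw_k^{b_k}\prod_k\Gamma_{k,k+1}^{\,a_k}$ are therefore linearly independent. They depend on $2n-4$ exponents, which gives the required bound.
\end{proof}

We also note the identity
\begin{align}\label{sym}
 \partial_2\cdots\partial_{n-1}(\tau_2\cdots\tau_n)=-2\lambda_\ve .
\end{align}
Indeed, each $x_k$ occurs in exactly two of the factors, so the left-hand side is the coefficient of $x_2\cdots x_{n-1}$. This coefficient is the sum of the constant terms of the $\tau_k$, namely $\sum_i\ve_i\mu_i+\frac{m-4}2$.

\subsection{The multispectral algebra of the bivariate polynomials}

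The untruncated bivariate Bannai-Ito polynomials of \cite{LV} depend on variables $z_1,z_2$ and on five parameters $\alpha,\beta,\gamma,\delta,\kappa$. (The last one is called $\epsilon$ there.) They are eigenfunctions of two operators $L_1$ and $L_2$. With $S_j^{\pm}:z_j\mapsto\pm\frac12-z_j$, the first one is
\begin{align}\label{L1}
 L_1=\frac{(\kappa-z_1+z_2)(z_1-\beta-\frac14)}{2(z_1-\frac14)}(S_1^+-1)+\frac{(\kappa+z_1-z_2)(z_1-\alpha+\frac14)}{2(z_1+\frac14)}(S_1^--1).
\end{align}
The nine-term operator $L_2$ is recalled in the appendix.

\begin{theorem}\label{T3}
Let $n=4$, $w_2=2z_1$, $w_3=-2z_2$ and
\begin{align}\label{par}
 \mu=\big(-\alpha-\beta,\ \ \alpha-\beta,\ \ \tfrac12-2\kappa,\ \ -\gamma-\delta,\ \ \delta-\gamma\big).
\end{align}
In the representation \eqref{basic},
\begin{align}\label{ident}
 \Gamma_{12}=2z_1,\qquad\Gamma_{45}=-2z_2,\qquad\Gamma_{23}=2L_1+\tfrac12-\mu_2-\mu_3,\qquad\Gamma_{15}=-2L_2+\mu_2+\mu_3+\mu_4-1 .
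\end{align}
The algebra generated by $L_1,L_2,z_1,z_2$ is thus a subalgebra of $\BI_\mu$. It is the whole of $\BI_\mu$ if and only if $\alpha+\beta\ne\pm\frac12$.
\end{theorem}

\begin{proof}
The first three formulas follow from Theorem \ref{T2} and \eqref{Gkk}. The fourth is checked in the appendix. By \eqref{std} and the symmetry of \eqref{hecke} under permutations,
\begin{align*}
 \{\Gamma_{ij},\Gamma_{jk}\}=\Gamma_{ik}+2\mu_j\Gamma_{lr}+2\mu_i\mu_k\qquad\text{whenever }\{i,j,k,l,r\}=[5].
\end{align*}
The anticommutators $\{\Gamma_{12},\Gamma_{23}\}$ and $\{\Gamma_{15},\Gamma_{45}\}$ show that the subalgebra contains $\Gamma_{13}$ and $\Gamma_{14}$. The anticommutators $\{\Gamma_{1i},\Gamma_{1k}\}$ then show that it contains $\Gamma_{ik}+2\mu_1\Gamma_{lr}$ whenever $\{i,k,l,r\}=\{2,3,4,5\}$. If $4\mu_1^2\ne1$, it therefore contains all the generators.

If $\mu_1=\pm\frac12$, we pass to the quotient of Lemma \ref{L2} with $i=1$. There $\Gamma_{12}$ and $\Gamma_{15}$ are scalars and $\Gamma_{23}=\pm\Gamma_{45}$, so the image of the subalgebra is commutative. The quotient itself is not commutative, by \eqref{Gkk} with $n=3$.
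\end{proof}

%----------------------------------------------------------------------------------------
\section{The Racah algebra as a spherical subalgebra}

Fix $n\ge3$, $\mu\in\C^m$ and $\ve\in\cD$, and put $u_i=\ve_i\mu_i-\frac12$. When $\lambda_\ve\ne0$, the idempotent $e_\ve=t_\ve/\lambda_\ve$ plays the part of the symmetrizer.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] One has $E_\ve\cC_\mu E_\ve\cong\Ra_u$. If $\lambda_\ve\ne0$, then $C_A\mapsto e_\ve(\Gamma_A-\frac12\ve_A)^2$ defines an isomorphism $\Ra_u\cong e_\ve\BI_\mu e_\ve$.
\item[(ii)] The element $t_\ve$ generates a proper two-sided ideal of $\BI_\mu$ if and only if $u_i=0$ for some $i$, or
\begin{align}\label{walls}
 \sum_{i\notin F}u_i-\sum_{i\in F}u_i=2r+2-m
\end{align}
for some $F\subset[m]$ and some integer $r$ with $2\le2r<|F|$. The same criterion, with $2\le2r\le|F|$, holds for the ideal generated by $E_\ve$ in $\cC_\mu$.
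\end{enumerate}
In particular, if $\lambda_\ve\ne0$, the functor $M\mapsto e_\ve M$ is an equivalence from $\BI_\mu$-modules to $\Ra_u$-modules exactly when $u$ lies on none of the hyperplanes listed for $t_\ve$.
\end{theorem}

\begin{proof}
(i) Let $E=\frac12(1+\ve_iP)\in U$. By \eqref{cas}, there is a homomorphism from $U(\mathfrak{sl}_2)/(C-u_i^2)$ to the corner of $U/(\Gamma-\mu_i)$ defined by $E$. It is bijective, since both associated graded algebras are the ring of even polynomials in two variables. Hence $E_\ve\cC_\mu E_\ve$ is the reduction of $\bigotimes_{i\le m}U(\mathfrak{sl}_2)/(C-u_i^2)$ by the diagonal $\mathfrak{sl}_2$. By \eqref{hopf}, the reduction of $U(\mathfrak{sl}_2)^{\otimes m}$ is $\Ra(n)$, with $C_m$ going to $C_{[n]}$. Specializing gives the first claim.

We have $(E_\ve\Pi)(\Pi E_\ve)=\lambda_\ve E_\ve$ and $(\Pi E_\ve)(E_\ve\Pi)=t_\ve$. So if $\lambda_\ve\ne0$, the map $h\mapsto\lambda_\ve^{-1}\Pi h\Pi$ is an isomorphism from $E_\ve\cC_\mu E_\ve$ to $e_\ve\BI_\mu e_\ve$. The image of $C_A$ is as stated, because \eqref{cas} gives $E_\ve C_A=E_\ve(\Gamma_A-\frac12\ve_A)^2$.

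\smallskip
(ii) \emph{Necessity.} Assume that all the $u_i$ are nonzero. Let $V\ne0$ be a $\cC_\mu$-module, write $V_\eta=E_\eta V$, and suppose that $V_\ve=0$. Choose $\eta$ with $V_\eta\ne0$ as close as possible to $\ve$. Write $\eta=\ve^D$ with $|D|=2r\ge2$, and put $h_i=\eta_i\mu_i+\frac12$. Then $h_i=-u_i\ne0$ for $i\in D$, and $h_i=1+u_i$ for $i\notin D$. The element $\nu_i$ acts on $V_\zeta$ as $h_i$ if $\zeta_i=\eta_i$, and as $1-h_i$ otherwise.

Let $i\ne j$ be in $D$, let $l\notin D$, and let $v\in V_\eta$. By the choice of $\eta$ we have $V_{\eta^{ij}}=0$. Hence $\Lambda_{ij}v=0$ and $\Lambda_{jl}\Lambda_{il}v=0$. We apply the anticommutation relation in \eqref{lam} three times: $\{\Lambda_{ij},\Lambda_{il}\}$ to $v$, and then $\{\Lambda_{ij},\Lambda_{jl}\}$ and $\{\Lambda_{il},\Lambda_{jl}\}$ to $\Lambda_{il}v$. This gives
\begin{align}\label{three}
 \Lambda_{ij}\Lambda_{il}v=2h_i\Lambda_{jl}v,\qquad
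 h_i\Lambda_{jl}^2v=h_j\Lambda_{il}^2v,\qquad
 \Lambda_{jl}\Lambda_{il}^2v=4h_i(1-h_l)\Lambda_{jl}v .
\end{align}
By the second equation, the operator $Y_l=\Lambda_{il}^2/(4h_i)$ on $V_\eta$ does not depend on $i\in D$. By the third, $Y_l^2=(1-h_l)Y_l$. The $Y_l$ commute, since $\Lambda_{il}$ commutes with $\Lambda_{jl'}$ for $l\ne l'$. Finally, multiply the relation $\Pi(P_i-\eta_i)\Pi=-(2\mu_i+\eta_i)\Pi$ by $E_\eta$ on both sides. The result is $\sum_{k\ne i}\Lambda_{ik}^2=4h_i\lambda_\eta$ on $V_\eta$, that is,
\begin{align}\label{sumY}
 \sum_{l\notin D}Y_l=\lambda_\eta=1-\tfrac12\sum_{k=1}^mh_k .
\end{align}
The $Y_l$ have a common eigenvector. Let $D'$ be the set of those $l\notin D$ for which its eigenvalue is $1-h_l$. The other eigenvalues are $0$, so \eqref{sumY} reads $\lambda_\eta=\sum_{l\in D'}(1-h_l)$. This is \eqref{walls} with $F=D\cup D'$, and it proves the necessity for $\cC_\mu$.

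Suppose now that $t_\ve$ annihilates a $\BI_\mu$-module $M\ne0$, and take $V=V(M)$ as in \eqref{VM}. We must show that $D'$ can be chosen nonempty. If it cannot, then no $Y_l$ has the eigenvalue $1-h_l$. Hence $Y_l=0$ and $h_l\ne1$ for all $l\notin D$. By \eqref{sumY}, $\lambda_\eta=0$. By \eqref{three}, $\Lambda_{jl}V_\eta=0$ for $j\in D$ and $l\notin D$. The relation $\{\Lambda_{il},\Lambda_{il'}\}=2\nu_i\Lambda_{ll'}$ then gives $\Lambda_{ll'}V_\eta=0$ for $l,l'\notin D$. Thus $\Pi V_\eta=0$. This is impossible, because $\Pi=ba$ is injective on $V_\eta=t_\eta M$.

\smallskip
\emph{Sufficiency.} If $u_i=0$, Lemma \ref{L2} and Theorem \ref{T2} provide a $\BI_\mu$-module $M\ne0$ with $t_\ve M=0$. Then $V(M)$ is a nonzero $\cC_\mu$-module annihilated by $E_\ve$.

Suppose that \eqref{walls} holds with $2\le2r\le|F|$. Put $\zeta=\ve^F$, $h_i=\zeta_i\mu_i+\frac12$ and $\ell=|F|-2r$, so that $\sum_ih_i=2-\ell$. For $i\le n$, let $M_i$ be the Verma module of $U$ generated by a vector with $J^-=0$, $J^0=h_i$ and $P=\zeta_i$. Let $M_m$ be the Verma module generated by a vector with $J^+=0$, $J^0=h_m-1$ and $P=-\zeta_m$. The Casimir element acts on $M_i$ as $\mu_i$ for every $i$. With $W=M_1\otimes\cdots\otimes M_m$, set
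\begin{align*}
 V=W\big/\big(\fs W+(P-1)W\big).
\end{align*}
This is a $\cC_\mu$-module, since $(\cU\fs)^\fs=(\fs\,\cU)^\fs$ by complete reducibility.

For $\eta\in\cD$, let $d_i=0$ if $\eta_i=\zeta_i$ and $d_i=1$ otherwise. Then $E_\eta W$ is a tensor product of Verma modules of $\mathfrak{sl}_2$. The first $n$ have lowest weights $h_i+d_i$, and the last has highest weight $h_m-2+d_m$. By Frobenius reciprocity, $V_\eta$ is the part of weight $2-h_m-d_m$ of the cokernel of $K^+$ on the first $n$ factors. It is nonzero exactly when $\ell-d(\eta,\zeta)$ is an even nonnegative integer. Hence $V\ne0$ and $V_\ve=0$, which settles the case of $\cC_\mu$.

Finally, by \eqref{Pi}, the space $V/(1-\Pi)V$ maps onto $W/(J^+W+J^-W+(P-1)W)$. Again by Frobenius reciprocity, the latter is the part of degree $\ell-1$ of the cokernel of $J^+$ on $M_1\otimes\cdots\otimes M_n$. (The parities match because $\ell\equiv|F|$ modulo $2$.) It is nonzero when $\ell\ge1$. In that case $\Pi V$ is a nonzero $\BI_\mu$-module annihilated by $t_\ve=\Pi E_\ve\Pi$.
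\end{proof}

In the polynomial representation, take $\ve_2=\dots=\ve_n=-1$ and assume that $\lambda_\ve\ne0$. By \eqref{basic} and \eqref{sym}, $e_\ve$ is a projection onto the polynomials in $x_2^2,\dots,x_{n-1}^2$. It commutes with every $(\Gamma_A-\frac12\ve_A)^2$. It therefore sends each joint eigenfunction of $\Gamma_{23},\Gamma_{234},\dots$ either to zero or to a joint eigenfunction of the Racah operators $C_{23},C_{234},\dots$. This extends to every rank the symmetrization of the Bannai-Ito polynomials.

%----------------------------------------------------------------------------------------
\section{Rank two and symplectic reflections}

Let $n=4$. We equip $V=\C^2\otimes\C^2$ with the symplectic form $\omega$ that is the product of the determinant on the first factor and the standard symmetric form on the second. In terms of the Pauli matrices $\varsigma_1,\varsigma_2,\varsigma_3$, put
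\begin{align}
 g_k=\varsigma_k\otimes\varsigma_2\quad(k=1,2,3),\qquad g_4=1\otimes\varsigma_1,\qquad g_5=1\otimes\varsigma_3 .
\end{align}
These are anticommuting involutions with $g_1g_2g_3g_4g_5=1$, and they are self-adjoint for $\omega$. They generate the group $G=Q_8\times_{\Z_2}D_8\subset Sp(V)$ of order $32$. Its symplectic reflections are the ten elements $\pm g_i$, which form five conjugacy classes.

Let $z=-1\in G$ and $f_\pm=\frac12(1\pm z)\in\C G$. Then $f_-\C G\cong\End V$, and we fix a primitive idempotent $e$ in it. The remaining irreducible representations of $G$ are the sixteen characters $g_i\mapsto\ve_i$ with $\ve\in\cD$. We denote their idempotents by $E_\ve$, so that $f_+=\sum_\ve E_\ve$.

\begin{definition}[\cite{EG}]
For $c\in\C^5$, the symplectic reflection algebra $\bH_c$ is the quotient of $TV\rtimes G$ by the relations
\begin{align}\label{sra}
 [v,v']=\omega(v,v')+\sum_{i=1}^5c_i\sum_{s=\pm g_i}\omega\big(\tfrac{1-s}2v,v'\big)\,s\qquad(v,v'\in V).
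\end{align}
\end{definition}

By \cite[Theorem 1.3]{EG}, one has $\gr\bH_c=\operatorname{Sym}V\rtimes G$. Choose bases $(v_a)$ and $(v^a)$ of $V$ with $\omega(v_a,v^b)=\delta_{ab}$, and set
\begin{align}
 T_\ve=\tfrac12\sum_av_aE_\ve v^a .
\end{align}
This element commutes with $G$ and satisfies $f_-T_\ve=T_\ve$.

\begin{theorem}\label{T5}
Let $c_i=2\mu_i$ for $1\le i\le5$.
\begin{enumerate}
\item[(i)] The map $t_\ve\mapsto eT_\ve$ is an isomorphism $\BI_\mu\cong e\bH_ce$. One has $\bH_ce\bH_c=\bH_c$ if and only if $1+\sum_i\ve_ic_i\ne0$ for all $\ve\in\cD$.
\item[(ii)] The spherical subalgebra of $\bH_c$ is isomorphic to $\Ra_u$, with $u_i=\frac12(c_i-1)$. The symmetrizer of $G$ generates a proper ideal of $\bH_c$ if and only if $c$ lies on one of the $37$ hyperplanes
\begin{align}\label{asph}
 c_i=1,\qquad \pm(c_1-1)\pm(c_2-1)\pm(c_3-1)\pm(c_4-1)\pm(c_5-1)=2 .
\end{align}
\end{enumerate}
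\end{theorem}

\begin{proof}
The algebra $TV\rtimes G$ is the tensor algebra over $\C G$ of the bimodule $W=V\otimes\C G$. The relations \eqref{sra} span a bimodule $\rho$, which their quadratic parts identify with $\bigwedge^2V\otimes\C G$. The idempotent $\mathbf e=e+f_+$ generates $\C G$ as an ideal. Hence $\mathbf A=\mathbf e\bH_c\mathbf e$ is Morita equivalent to $\bH_c$, and it is the tensor algebra of $\mathbf eW\mathbf e$ over $\mathbf e\,\C G\,\mathbf e=\C^{17}$, modulo $\mathbf e\rho\,\mathbf e$.

The product of $V$ with any character is isomorphic to $V$, and $V\otimes V$ is the sum of the sixteen characters. So $\mathbf eW\mathbf e$ has a basis of elements $a_\ve\in eWE_\ve$ and $b_\ve\in E_\ve We$. In the tensor algebra, $eT_\ve$ is a nonzero multiple of $a_\ve b_\ve$. We normalize the basis so that $a_\ve b_\ve=eT_\ve$.

Let us determine $\mathbf e\rho\,\mathbf e$. The right-hand side of \eqref{sra} equals
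\begin{align*}
 \omega(v,v')\Big(1+\sum_ic_ig_if_+\Big)-\sum_ic_i\,\omega(g_iv,v')\,g_if_- .
\end{align*}
The tensors $\sum_av_a\otimes v^a$ and $\sum_ag_iv_a\otimes v^a$ are antisymmetric, and $\operatorname{tr}g_i=0$, $\operatorname{tr}g_ig_j=4\delta_{ij}$. Hence $\rho$ contains
\begin{align*}
 \sum_av_av^a-2-2\sum_ic_ig_if_+\qquad\text{and}\qquad\sum_ag_iv_ag_iv^a+2c_ig_if_- .
\end{align*}
Multiplying these on the left by $e$ and by $eg_i$ respectively, we obtain the six independent relations
\begin{align}\label{centre}
 \sum_\ve a_\ve b_\ve=e,\qquad\sum_\ve\ve_i\,a_\ve b_\ve=-2\mu_ie .
\end{align}
Now $\bigwedge^2V$ is isomorphic to the span of $1,g_1,\dots,g_5$ under conjugation. It is the sum of the trivial character and of the five characters with four minus signs. Therefore $e\rho e$ has dimension $6$ and is spanned by \eqref{centre}. The space $E_\ve\rho E_\eta$ has dimension $1$ if $d(\ve,\eta)\in\{0,4\}$, and vanishes otherwise. The spaces $e\rho E_\ve$ and $E_\ve\rho e$ vanish, since $z$ commutes with $\rho$. The remaining relations are thus
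\begin{align}\label{outer}
 b_\ve a_\ve=\lambda'_\ve E_\ve,\qquad b_\ve a_\eta=0\ \text{ if }\ d(\ve,\eta)=4,
\end{align}
for some scalars $\lambda'_\ve$. By \eqref{centre}, the identity \eqref{lambda} holds for the elements $a_\eta b_\eta$. Multiplying it on the left by $b_\ve$ gives $\lambda'_\ve b_\ve=\lambda_\ve b_\ve$. Since $b_\ve\ne0$ in $\bH_c$, we conclude that $\lambda'_\ve=\lambda_\ve=-\frac14(1+\sum_i\ve_ic_i)$.

Put $a=\sum a_\ve$ and $b=\sum b_\ve$, so that $ab=e$. Comparing \eqref{centre} and \eqref{outer} with Proposition \ref{P1}, we obtain an isomorphism
\begin{align}\label{matrix}
 \mathbf A\ \cong\ \begin{pmatrix}\cC_\mu&\cC_\mu\Pi\\ \Pi\cC_\mu&\Pi\cC_\mu\Pi\end{pmatrix}.
\end{align}
Explicitly, it sends $E_\ve$, $b_\ve$, $a_\ve$ and $e$ to $E_\ve$, $E_\ve\Pi$, $\Pi E_\ve$ and $\Pi$, placed in the positions $11$, $12$, $21$ and $22$. For the inverse, Proposition \ref{P1} gives a homomorphism $\theta:\cC_\mu\to f_+\mathbf Af_+$ with $\theta(\Pi)=ba$. An entry $h$ in these four positions is then sent to $\theta(h)$, $\theta(h)b$, $a\theta(h)$ and $a\theta(h)b$.

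The first claim of (i) follows from \eqref{matrix} and \eqref{corner}. By \eqref{outer}, the quotient $\mathbf A/\mathbf Ae\mathbf A$ is the sum of the $\C E_\ve$ for which $\lambda_\ve=0$. This gives the second claim.

The symmetrizer is $E_\ve$ with $\ve=(1,1,1,1,1)$, so the first claim of (ii) follows from Theorem \ref{T4}(i). Since $e=ab$ lies in the ideal generated by $f_+$, the symmetrizer generates $\bH_c$ if and only if it generates $\cC_\mu$. We apply Theorem \ref{T4}(ii) with $m=5$. The right-hand side of \eqref{walls} is $-1$ for $r=1$ and $|F|\ge2$, and it is $+1$ for $r=2$ and $|F|\ge4$. Replacing $F$ by its complement in the second case, we get the value $-1$ exactly once for each of the $32$ subsets $F$. This is \eqref{asph}.
\end{proof}

Theorems \ref{T3} and \ref{T5} answer the question of \cite{LV}. For $\alpha+\beta\ne\pm\frac12$, the algebra generated by $L_1,L_2,z_1,z_2$ is isomorphic to $e\bH_ce$, where $c=2\mu$ is given by \eqref{par}.

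Conversely, the polynomials provide a model for $\bH_c$. The group $G$ preserves no Lagrangian subspace of $V$, so the usual Dunkl representation is not available. Attach instead to $e$ the space $\C[w_2,w_3]$, and to $E_\ve$ the subspace of polynomials that are even in $x_2$ and in $x_3$. Put
\begin{align}
 a_\ve=\prod_{\substack{2\le k\le4\\ \ve_k=1}}\tau_k,\qquad b_\ve=-\tfrac12\,\partial_2\partial_3\prod_{\substack{2\le k\le4\\ \ve_k=-1}}\tau_k .
\end{align}
The proof of Theorem \ref{T2} and the identity \eqref{sym} show that \eqref{centre} and \eqref{outer} hold. We obtain a representation of $\mathbf A$, and hence of $\bH_c$, for every $c$.

%----------------------------------------------------------------------------------------
\section{Conclusion}

The Bannai-Ito algebra of any rank has been given the main features of a degenerate double affine Hecke algebra. It has generators with quadratic relations, a faithful representation by divided differences, and a spherical subalgebra, which is the Racah algebra. Outside the hyperplanes of Theorem \ref{T4}, the representation theories of the two algebras are equivalent. In rank two, the algebra behind the bivariate Bannai-Ito polynomials has been identified with a corner of a symplectic reflection algebra.

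Several questions are left open. The first is to deform \eqref{hecke} and \eqref{basic} to generic $q$, so as to cover the Gasper-Rahman polynomials. For $n=4$, the pairs with $d(\ve,\eta)=4$ reproduce the intersection graph of the sixteen lines on a quartic del Pezzo surface. This suggests looking for a Hecke quotient of the fundamental group of the complement of these lines. The second concerns $n\ge5$, where we do not know which algebra should replace $\bH_c$. Finally, the demicube is the weight polytope of a half-spin representation, and the relations \eqref{hecke} make sense for any minuscule weight. It would be interesting to know whether the cases $E_6$ and $E_7$ also lead to orthogonal polynomials.

%----------------------------------------------------------------------------------------
\appendix
\section{Appendix}

We verify the last formula of \eqref{ident}. Put $S_j^0=1$ and
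\begin{align*}
 A_+&=\frac{z_1-\beta-\frac14}{z_1-\frac14}, & A_-&=\frac{z_1-\alpha+\frac14}{z_1+\frac14}, & A_0&=2-A_+-A_-,\\
 B_+&=\frac{z_2-\delta-\frac14}{z_2-\frac14}, & B_-&=\frac{z_2+\gamma+\frac14}{z_2+\frac14}, & B_0&=2-B_+-B_- .
\end{align*}
The operator $L_2$ of \cite[Proposition 2]{LV} is
\begin{align}
 L_2=\sum_{(i,j)\ne(0,0)}c_{i,j}\,(S_1^iS_2^j-1),\qquad c_{i,j}=\tfrac14A_iB_j\ell_{i,j},
\end{align}
where $i,j\in\{+,0,-\}$ and, for $\sigma=\pm$,
\begin{align*}
 \ell_{\sigma,\sigma}=\kappa+\tfrac12-\sigma(z_1+z_2),\qquad
 \ell_{\sigma,-\sigma}=\ell_{\sigma,0}=\ell_{0,-\sigma}=\kappa-\sigma(z_1-z_2).
\end{align*}
Here the coefficients are paired with the reflections as in \eqref{L1}, which is the pairing for which the poles cancel. The diagonal coefficient is fixed by $L_21=0$.

Write $\sigma=\sigma_2$ and $\sigma'=\sigma_3$, so that $\ve_3=\sigma\sigma'$. In $\Gamma_{15}=-\frac12\sum_\ve\ve_2\ve_3\ve_4\,t_\ve$, we sum over $\ve_2$ and $\ve_4$ by means of \eqref{pq} and \eqref{tele}. The result is
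\begin{align}\label{G15}
 \Gamma_{15}=\tfrac14\sum_{\sigma'=\sigma}\tau_3\,\Theta\Theta'-\tfrac14\sum_{\sigma'=-\sigma}\Theta\Theta'\,\tau_3,
\end{align}
where, with the parameters \eqref{par},
\begin{align*}
 \Theta=2p_2\partial_2-R_2=(A_\sigma-1)-A_\sigma S_1^\sigma,\qquad
 \Theta'=2q_3\partial_3-R_3=(B_{-\sigma'}-1)-B_{-\sigma'}S_2^{-\sigma'} .
\end{align*}
For $\sigma'=\sigma$ we have $\tau_3=-2\ell_{\sigma,-\sigma}$. For $\sigma'=-\sigma$ we have $\tau_3=2\sigma(z_1+z_2)+2\kappa-1$. The substitutions $S_1^\sigma$, $S_2^\sigma$ and $S_1^\sigma S_2^\sigma$ turn this into $2\ell_{\sigma,-\sigma}$, $2\ell_{-\sigma,\sigma}$ and $2\ell_{\sigma,\sigma}$ respectively. Collecting terms in \eqref{G15}, the coefficient of $S_1^iS_2^j$ is $-2c_{i,j}$ for every $(i,j)\ne(0,0)$.

It remains to evaluate \eqref{G15} on the constant $1$. We have $\Theta1=\Theta'1=-1$, $\Theta x_2=x_2+2p_2$ and $\Theta'x_3=x_3+2q_3$. For $\sigma'=-\sigma$, we also have $\tau_3=x_2+x_3+\frac12-\mu_3$. Therefore
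\begin{align*}
 \Gamma_{15}\,1=\tfrac14(2\mu_3-1)+\tfrac14\sum_{\sigma'=-\sigma}\big(x_2+2p_2+x_3+2q_3+\mu_3-\tfrac12\big)=\mu_2+\mu_3+\mu_4-1,
\end{align*}
as required.

\end{document}
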